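\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Identifiability for all coefficients]
{Identifiability for all coefficients,\\ asymptotically up to the generic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N07, 14N05, 15A69}

\begin{document}

\begin{abstract}
Kruskal's criterion deduces the uniqueness of a tensor decomposition from the position of its points, whatever the coefficients are. We determine asymptotically the range in which such a conclusion holds. Fix $d\geq3$. If $r\leq\binom{n+d}{d}/(n+C_d)$, then \emph{every} combination with non-zero coefficients of the $d$-th powers of $r$ general linear forms in $n+1$ variables has rank $r$ and is identifiable. This range is $1-O(1/n)$ times the generic rank, whereas the known criteria stop at $O(n^{\lfloor d/2\rfloor})$. For $d\geq 4$ we show that the error term has the correct order. The analogous uniqueness theorem holds for partially symmetric and for arbitrary tensors of cubical format. We also prove that for $r\leq c_dn^{d-1}$ the symmetric decomposition is unique among all tensor rank decompositions. Thus Comon's conjecture holds for general symmetric tensors of rank up to a fixed fraction of the generic rank. The proofs rest on a study of the generic projections of a pair of decompositions.
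\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the following question: up to which rank can the identifiability of a tensor be a consequence of the geometry of the points of a decomposition? A symmetric tensor $T\in S^d\C^{n+1}$ is \emph{identifiable} if its shortest expression
\begin{equation}\label{eq:dec}
T=\lambda_1T_1+\dots+\lambda_rT_r
\end{equation}
in terms of symmetric tensors $T_i$ of rank $1$ is unique, apart from the order of the summands. In the moment tensors of mixture models, the $T_i$ describe the components and the $\lambda_i$ are their weights \cite{AGHKT}. One would like a guarantee that does not depend on the weights. Let us call the set $A=\{[T_1],\dots,[T_r]\}$ \emph{totally identifiable} if, for every choice of non-zero coefficients, \eqref{eq:dec} is the only decomposition of $T$ with at most $r$ summands.

Total identifiability is the conclusion of Kruskal's criterion \cite{Kr}, of its reshaped version \cite{COVb}, and of its extension by Lovitz and Petrov \cite{LP}. For quartics the reshaped criterion stops at $r=2n$. Angelini, Chiantini and Vannieuwenhoven \cite{ACV} reached $r=2n+1$, by showing that a second decomposition forces the points onto a rational normal curve. Criteria that use catalecticant matrices or Hilbert functions go further \cite{MMS,Ba}, and for tensors of order $3$ Koszul--Young flattenings certify uniqueness up to rank $(2-\eps)n$ \cite{KMW}. To our knowledge, for fixed $d$ total identifiability has been established only for $r=O(n^{\lfloor d/2\rfloor})$.

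Much more is known when the coefficients are general as well. Put $N=\binom{n+d}{d}$. With few exceptions, the general form has rank $\lceil N/(n+1)\rceil\sim n^{d-1}/d!$ \cite{AH}, and a general form of smaller rank is identifiable \cite{COVa}; see \cite{MM,BC} for other varieties. These results leave open the possibility that the span of a general set $A$ contains special tensors with a second decomposition, and this does happen. Angelini and Chiantini found examples among ternary forms \cite{AC}. For sextics in four variables, where the generic rank is $21$, Chiantini proved that $17$ general points are totally identifiable and $18$ are not \cite{Ch}. In the latter example the failure occurs as soon as the forms of degree $d/2$ through $A$ cut out a curve. One could suspect that $n^{\lfloor d/2\rfloor}$ is always the true order of magnitude.

We prove that it is not. For every $d\geq3$ there is a constant $C_d$ such that $r$ general points are totally identifiable whenever
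\[
r\leq \frac{N}{n+C_d}
\]
(Theorem \ref{thm:main}). In the other direction, for $d\geq4$ and $n$ large they are not totally identifiable when $r\geq N/(n+2-2^{1-d})$ (Theorem \ref{thm:sharp}). So the threshold is asymptotic to the generic rank, and for $d\geq4$ the gap between the two has order exactly $n^{d-2}$. For quartics the threshold is asymptotic to $n^3/24$. Theorem \ref{thm:main} covers all types of partial symmetry. In Kruskal's original setting of $(\C^{n+1})^{\otimes3}$ it gives a range asymptotic to $n^2/3$.

Our second result compares symmetric and non-symmetric decompositions, an issue raised in the introduction of \cite{ACV}. Comon's conjecture on the equality of rank and symmetric rank is false for special tensors; see \cite{Lo}, and \cite{Li} for an account of Shitov's earlier work. For a general tensor of symmetric rank $r$, equality has been proved in ranges which again have order at most $n^{\lfloor d/2\rfloor}$ \cite{CGLM,Fr,CMM}. Recently Li \cite{Li} showed that the symmetric rank of a general cubic equals its \emph{partially} symmetric rank. We prove that for general $A$, arbitrary non-zero coefficients, and
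\[
r\leq c_d\,n^{d-1},
\]
the expression \eqref{eq:dec} is the unique shortest decomposition of $T$ into arbitrary tensors of rank $1$ (Theorem \ref{thm:comon}). We also describe the decompositions that are slightly longer than \eqref{eq:dec}, and we bound the codimension of the sets $A$ for which many summands can be changed (Theorem \ref{thm:stable} and Corollary \ref{cor:codim}).

Here is the idea of the proof. Suppose that a general set $A$ and another set $B$ are two decompositions of one tensor. We project both to $\C^j$ and count the parameters on which the projected configuration depends. The count is a concave function of $j$, and it plays for us the role that the Hilbert function of $A\cup B$ plays in \cite{ACV}. It shows that, for suitable $j$, one coordinate of the points of $A$ can be moved almost freely while all the other coordinates of $A$ and $B$ stay fixed. We differentiate along three such motions and obtain a trilinear identity, to which an approximate form of Kruskal's criterion applies. It follows that most points of $B$ coincide with points of $A$ modulo a small linear space. We iterate this step, and finally we show that the linear space is not needed.

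Our results concern a dense open set of configurations $A$. Unlike \cite{ACV}, we do not give an efficient test for membership in this set. We have not tried to compute the constants, so the theorems are of interest when $n$ is large compared with $d$.

Section \ref{sec:prel} fixes the notation and collects some facts on tangent spaces. Section \ref{sec:kruskal} contains the approximate Kruskal criterion. Generic projections are studied in section \ref{sec:proj}, and they are used in section \ref{sec:match} to match the points of two decompositions. The main theorems, and the examples that show their sharpness, are in section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $[j]=\{1,\dots,j\}$. Fix $d\geq3$ and a partition of the set $[d]$ of \emph{slots} into $m$ \emph{blocks}, of sizes $d_1,\dots,d_m$. The constants implied by $O(\cdot)$ depend only on $d$. We set
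\[
\eta=\frac1{20d}.
\]
Let $V=\C^\nu$. In the main theorems, $\nu=n+1$. A \emph{simple tensor} is a non-zero tensor $z=z^1\otimes\dots\otimes z^d\in V^{\otimes d}$. It is \emph{admissible} if it is symmetric within each block, that is, if it lies in
\[
S(V)=S^{d_1}V\otimes\dots\otimes S^{d_m}V .
\]
Every simple tensor comes with a fixed factorization, and for admissible tensors we take equal factors within each block. An admissible tensor thus defines a point of the Segre--Veronese variety $X\cong\Pj(V)^m\subset\Pj(S(V))$. The Veronese variety corresponds to $m=1$ and the Segre variety to $m=d$.

For $Q\subset[d]$ we put $z^Q=\bigotimes_{q\in Q}z^q$, and we write $\hat p=[d]\setminus\{p\}$. A linear map defined on $V$ is applied to tensors slot by slot. Let $N_Q(j)$ be the dimension of the span of the $z^Q$, for $z$ admissible in $(\C^j)^{\otimes d}$, and let $N(j)=N_{[d]}(j)$. Then $N_Q(j)$ is a polynomial in $j$ of degree $e=|Q|$, and
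\[
j^e/e!\leq N_Q(j)\leq j^e .
\]

\subsection{Generic points and derivations}
All fields other than $\C$ are countable subfields of $\C$. A point of an irreducible variety defined over $F$ is \emph{generic over $F$} if its transcendence degree over $F$ is the dimension of the variety. A family of $r$ admissible tensors is \emph{generic} if the corresponding point of $X^r$ is generic over $\Q$. \emph{This places no condition on the scaling of the tensors.}

\begin{defn}
A \emph{relation} in $V$ is a pair $(A,B)$ of finite families of simple tensors in $V^{\otimes d}$, where $A$ is a generic family of admissible tensors, such that
\[
\sum_{z\in Z}z=0,\qquad Z=A\sqcup B.
\]
It is \emph{reduced} if no two elements of $Z$ are proportional.
\end{defn}

The derivations $\partial:\C\to\C$ form a complex vector space. They act on vectors and tensors entry by entry. We will use the following standard facts without further comment.

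\begin{rem}
For $y\in\C^k$, the set $\{\partial y:\partial F=0\}$ is the tangent space at $y$ to the smallest variety defined over $F$ that contains $y$. Its dimension is $\trdeg F(y)/F$, and it has a basis with entries in $F(y)$. If a subspace $U\subset \C^k$ is spanned by vectors killed by $\partial$, then $\partial U\subset U$.
\end{rem}

\subsection{Sums of tangent spaces}
The next statement is a form of the stationarity lemma of Taveira Blomenhofer and Casarotti \cite[section 3]{BC}, which builds on work of \AA dlandsvik and Nenashev. We recall their argument.

\begin{lemma}\label{lem:BC}
Let $S$ be an irreducible representation of dimension $N$ of a connected algebraic group, and let $U\subset S$ be a subspace of dimension $w>0$. Then $q$ general translates of $U$ are linearly independent if $q\leq N/w-w$, and they span $S$ if $q\geq N/w+w$.
\end{lemma}
\begin{proof}
Take general translates $U_0,U_1,\dots$. The dimension $a_q$ of $U_0\cap(U_1+\dots+U_q)$ is non-decreasing in $q$. Assume $a_q=a_{q+1}>0$. Then the intersection is unchanged when one of $U_1,\dots,U_q$ is replaced by a new general translate, so it does not depend on $U_1,\dots,U_q$. It is therefore contained in $g(U_1+\dots+U_q)$ for general $g$. Hence $U_1+\dots+U_q$ contains a non-zero orbit, and equals $S$.

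Let $q_0$ be the first index with $a_{q_0}>0$. Then $q_0$ translates are independent and, as $a_q\leq w$, the above shows that $q_0+w$ translates span $S$. Thus $N/w-w\leq q_0\leq N/w$, and both claims follow.
\end{proof}

We deduce a rough lower bound for the rank, valid for all coefficients.

\begin{lemma}\label{lem:count}
Let $Q\subset[d]$ with $e=|Q|\geq2$, and let $j$ be large in terms of $d$. Let $A$ be a generic family of $r\leq\frac34N_Q(j)$ admissible tensors in $(\C^j)^{\otimes d}$. If $\sum_{a\in A}\lambda_aa^Q$, with all $\lambda_a\neq0$, is a sum of $s$ simple tensors, then
\[
\min\{r,j^{e-1}\}=O(s).
\]
\end{lemma}
\begin{proof}
Let $\Theta$ be the span of the affine tangent spaces at the points $a^Q$ to the Segre--Veronese variety of the slots in $Q$. As $A$ is generic, every element of $\Theta$ is congruent to some $\partial\sum\lambda_aa^Q$ modulo the span of the $a^Q$. This derivative lies in the span of the tangent spaces to the Segre variety at the $s$ simple tensors. So $\dim\Theta\leq r+ejs$.

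On the other hand, $\dim\Theta\geq\min\{rj/2,\frac78N_Q(j)\}$. For $e\geq3$ this follows from Lemma \ref{lem:BC}, because the tangent spaces have dimension between $j$ and $ej$. For $e=2$, the space $\Theta$ is the kernel of the map obtained by dividing each slot by the span of the corresponding factors of $A$. Its dimension is $N_Q(j)-N_Q(\max\{j-r,0\})$, and the bound holds again. Therefore $ejs\geq\min\{r(j/2-1),N_Q(j)/8\}$.
\end{proof}

\section{Kruskal's criterion revisited}\label{sec:kruskal}

We need only the simplest case of Kruskal's criterion. For $d>3$ one applies the criterion after grouping the slots $3,\dots,d$.

\begin{thm}[Kruskal \cite{Kr}]\label{thm:kruskal}
Let $A$ be a family of $r$ simple tensors whose factors are linearly independent in each slot. Then $A$ is the only way of writing $\sum_{a\in A}a$ as a sum of at most $r$ simple tensors.
\end{thm}

The next lemma is a version of this statement that tolerates an error $\kappa$. It is in the spirit of the Kneser theorem for products of codes of Mirandola and Z\'emor \cite{MZ}. Vectors of $\C^Z$ are multiplied coordinatewise.

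\begin{lemma}\label{lem:kruskal}
Let $Z=A\sqcup B$ be a finite set with $|A|=r$ and $|B|\leq r+\kappa$. Let $K_1,K_2,K_3\subset\C^Z$ be subspaces whose images in $\C^A$ have codimension at most $\kappa$, and assume that
\[
\sum_{z\in Z}u_zv_zw_z=0\qquad\text{for all }u\in K_1,\ v\in K_2,\ w\in K_3.
\]
Then there are a subset $A'\subset A$ with $|A'|\geq r-11\kappa$, an injection $b:A'\to B$, and subspaces $K_p'\subset K_p$ for $p=1,2$, such that:
\begin{enumerate}[(i)]
\item $K'_p$ surjects onto $\C^{A'}$;
\item on $K'_p$, the coordinate $b(a)$ is a constant multiple of the coordinate $a$, for every $a\in A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $I\subset A$ with $|I|\geq r-2\kappa$ such that both $K_1$ and $K_2$ surject onto $\C^I$. Let $P$ be the span of the products $uv$, with $u\in K_1$ and $v\in K_2$. It surjects onto $\C^I$. It is orthogonal to $K_3$, so $\dim P\leq r+2\kappa$. Hence there is $J\subset Z\setminus I$ with $|J|\leq4\kappa$ such that $P\to\C^{I\cup J}$ is an isomorphism. For $a\in I$, let $y^a\in P$ correspond to the indicator vector of $a$.

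Let $K_p'$ consist of the vectors of $K_p$ that vanish on $J$. There is $I'\subset I$ with $|I'|\geq r-10\kappa$ such that both $K_p'$ surject onto $\C^{I'}$. Fix $a\in I'$, and take $v\in K_2$ whose restriction to $I$ is the indicator vector of $a$. Comparing restrictions to $I\cup J$, we find
\[
uv=u_ay^a\qquad\text{for all }u\in K_1'.
\]
So on $K_1'$ every coordinate in the support of $y^a$ is a non-zero multiple of the coordinate $a$. By symmetry the same holds on $K_2'$. In particular the $y^a$, $a\in I'$, have disjoint supports. At most $\kappa$ of them are supported in $A$, because those are orthogonal to the image of $K_3$ in $\C^A$. For each of the others, choose $b(a)\in B$ in the support of $y^a$.
\end{proof}

\section{Generic projections}\label{sec:proj}

\subsection{Lifting and projecting}
Our first lemma says that if many lines meet a small linear space after a generic projection, then they already did so before.

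\begin{lemma}\label{lem:lift}
Let $(a_i,b_i)$ be finitely many pairs of vectors of $V$, defined over $F$, and let $\pi:V\to\C^j$ be a linear map, generic over $F$. Assume that $\pi a_i\in\C\,\pi b_i+L_0$ for all $i$, where $L_0\subset\C^j$ has dimension $\lambda\leq j-2$. Then there is a subspace $L\subset V$ of dimension at most $3\lambda$ such that $a_i\in\C\, b_i+L$ for all $i$.
\end{lemma}
\begin{proof}
Consider the indices with $\pi b_i\in L_0$. The corresponding $a_i$ span a space defined over $F$ that $\pi$ maps into $L_0$. Its dimension is at most $\lambda$, as $\pi$ is generic and $\lambda<j$.

For the other indices, choose $c_i$ such that $\pi(a_i-c_ib_i)\in L_0$. Let $W$ be the span of these vectors $a_i-c_ib_i$. It is enough to prove that $\mu=\dim W\leq2\lambda$. Let $F'$ be generated over $F$ by the $c_i$, and put $\tau=\trdeg F'/F$. Take $x\in W^\perp\subset V^*$ generic over $F'$. Since $b_i\notin W$, we have $c_i=x(a_i)/x(b_i)$. Thus $F'(x)=F(x)$, which gives $\tau+(\nu-\mu)\leq\nu$, that is, $\tau\leq\mu$.

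Assume $\mu>\lambda$. The maps $V\to\C^j$ of rank at most $\lambda$ on $W$ form a variety of codimension $(j-\lambda)(\mu-\lambda)$, defined over $F'$. It contains $\pi$, whose transcendence degree over $F'$ is at least $j\nu-\tau$. Therefore $2(\mu-\lambda)\leq\tau\leq\mu$.
\end{proof}

The second lemma restores the genericity of most points of a special configuration, even if the center of projection must contain a given subspace.

\begin{lemma}\label{lem:regen}
Let $L\subset V$ be a subspace defined over $F$. Let $A$ be a family of $r$ admissible tensors whose point in $X^r$ has transcendence degree at least $\dim X^r-\Delta$ over $F$. Let $g=\nu-\dim L-j>0$, and let $\pi:V\to\C^j$ be generic over $F(A)$ among the linear maps that kill $L$. Then there is $A_0\subset A$ with $|A\setminus A_0|\leq m\Delta/g$ such that $\pi A_0$ is generic.
\end{lemma}
\begin{proof}
Order $A$, and let $F_a$ be generated over $F$ by the points of $X$ that precede $a$. Let $\delta_a$ be the codimension in $X$ of the locus of the point $a$ over $F_a$. Then $\sum\delta_a\leq\Delta$. We take $A_0=\{a:m\delta_a\leq g\}$.

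Let $a\in A_0$, and let $Y\subset V^m$ be the cone over its locus. The conormal space of $Y$ at $a$ has dimension $\delta_a$, so it is contained in $M^m$ for a subspace $M\subset V^*$ of dimension at most $g$. The rows of $\pi$ span a generic subspace of codimension $g$ in $L^\perp$, which meets $M$ trivially. Hence $Y\to(\C^j)^m$ is a submersion at $a$. The locus of $a$ keeps its dimension over $F_a(\pi)$, so the point $\pi a$ is generic over $F_a(\pi)$. The images of the preceding points are defined over this field, and the claim follows.
\end{proof}

\subsection{The dimension function of a relation and its difference}\label{sec:dim}
Let $(A,B)$ be a relation in $V$, with $r=|A|$ and $s=|B|$. Choose linear forms $x_1,\dots,x_\nu$ on $V$ that are jointly generic over the field generated by the factors of the elements of $Z$. For $S\subset[\nu]$, let $\pi_S=(x_l)_{l\in S}:V\to\C^S$, and let $\pi_j=\pi_{[j]}$. Notice that $\pi_jA$ is generic. We collect the $l$-th coordinates of all the factors in a vector
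\[
\xi_l=\big(x_l(z^p)\big)_{z\in Z,\ p\in[d]}\in\C^{Z\times[d]}.
\]
For $\delta\in\C^{Z\times[d]}$, we denote by $\delta^p\in\C^Z$ its part in the slot $p$.

\begin{defn}
Let $F_S=\Q(\xi_l:l\in S)$. The \emph{dimension function} of the relation is $H_j=\trdeg F_{[j]}/\Q$, and its \emph{first difference} is $e_j=H_j-H_{j-1}$. For $l\notin S$ we set
\[
D(l\,|\,S)=\{\partial\xi_l:\ \partial F_S=0\}\subset\C^{Z\times[d]}.
\]
\end{defn}

Thus $D(l\,|\,S)$ consists of the infinitesimal motions of the $l$-th coordinate that keep the coordinates in $S$ fixed. Every permutation of the $\xi_l$ is induced by a field automorphism. Hence, if $|S|=j-1$, then $\dim D(l\,|\,S)=e_j$. For the same reason, the restriction of $D(l\,|\,S)$ to the entries indexed by $A$ has a dimension $f_j$ that depends only on $j$. We regard this restriction as a subspace of $\C^{A\times[m]}$, with one entry for each block. Since $D(l\,|\,S)$ shrinks when $S$ grows,
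\[
d(r+s)\geq e_1\geq e_2\geq\cdots,\qquad mr\geq f_1\geq f_2\geq\cdots.
\]

\begin{lemma}\label{lem:first}
If $\delta\in D(l\,|\,S)$, then $\sum_{z\in Z}\delta^p_z\,\pi_Sz^{\hat p}=0$ for every slot $p$.
\end{lemma}
\begin{proof}
The relation gives $\sum_zx_l(z^p)\,\pi_Sz^{\hat p}=0$. Apply a derivation that kills $F_S$.
\end{proof}

We will need $f_j$ to be close to its maximum $mr$. The following lemma provides two ways to achieve this.

\begin{lemma}\label{lem:f}
Let $1\leq j<\nu$.
\begin{enumerate}[(i)]
\item We have $mr-f_{j+1}\leq d(r+s)j/(\nu-j)$.
\item Assume that the elements of $B$ are admissible, that $s\leq r+\sigma$ with $\sigma\geq0$, and that $r\leq N(j)/w-w$, where $w=m(j-1)+1$. Then $mr-f_{j+1}\leq m(2r+\sigma j)/(\nu-j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The entries of $\xi_1,\dots,\xi_\nu$ indexed by $A$ have transcendence degree at least $mr(\nu-1)$, and at most $H_j+(\nu-j)f_{j+1}$. Therefore
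\begin{equation}\label{eq:f}
mr-f_{j+1}\leq\frac{H_j-mr(j-1)}{\nu-j}.
\end{equation}
Part (i) follows from $H_j\leq d(r+s)j$.

In part (ii), the factors of $\pi_jB$ have transcendence degree at most $msj$. A derivation that kills them also kills $\sum_a\pi_ja$. The tangent spaces at the points of $\pi_jA$ are independent by Lemma \ref{lem:BC}, so the derivation kills each tensor $\pi_ja$. This leaves $m-1$ parameters for the factors of $\pi_ja$. Hence $H_j\leq msj+(m-1)r$, and we apply \eqref{eq:f}.
\end{proof}

\section{Matching the points of two decompositions}\label{sec:match}

The following proposition is the main step. We keep the notation of section \ref{sec:dim}.

\begin{prop}\label{prop:match}
There is $\eps_0=\eps_0(d)>0$ with the following property. Let $0<\eps\leq\eps_0$, and let $(A,B)$ be a relation in $V$ with $s\leq(1+\eps)r$. Assume that for some positive integer $t\leq\nu$:
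\begin{enumerate}[(i)]
\item $mr-f_t\leq\eps r$;
\item $r\leq N_{\hat p}(j)$ for every slot $p$ and every $j\geq(1-\eta)t$;
\item $t^{d-2}\leq\eps r$.
\end{enumerate}
Then there are a subspace $L\subset V$ of dimension $O(\eps t)$, a subset $A'\subset A$ with $|A\setminus A'|=O(\eps r)$, and an injection $b:A'\to B$, such that
\[
a^p\in\C\,b(a)^p+L\qquad\text{for all }a\in A',\ p\in[d].
\]
\end{prop}
\begin{proof}
By (ii) we have $r\leq t^{d-1}$. So $t\geq1/\eps$ by (iii), and we may treat $t$ as large. By (i), if $|S|<t$, then $D(l\,|\,S)$ restricts to a subspace of codimension at most $\eps r$ in $\C^{A\times[m]}$.

\smallskip
\emph{Step 1: a bilinear identity.}
Let $R_j\subset\C^Z$ be the space of vectors $\big(G(\pi_jz^{\hat1})\big)_{z\in Z}$, where $G$ is a multilinear form on $\C^j$ in the slots $2,\dots,d$. For $(1-\eta)t\leq j\leq t-1$ we have
\[
r\leq\dim R_j\leq r+s-(1-\eps)r\leq(1+2\eps)r .
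\]
Indeed, the tensors $\pi_ja^{\hat1}$ are independent by (ii), and $R_j$ is orthogonal to $D(j+1\,|\,[j])^1$ by Lemma \ref{lem:first}. The sequence $\dim R_j$ is non-decreasing, and the sequence $e_j$ is non-increasing and bounded by $3dr$. By averaging, there is $j$ with $(1-\eta)t+1\leq j\leq t-1$ such that
\begin{equation}\label{eq:level}
\dim R_j/R_{j-1}=O(\eps r/t)=O(\eps t^{d-2}),\qquad e_{j-1}-e_{j+1}=O(r/t)=O(\eps r).
\end{equation}

Consider the multilinear forms $g$ on $\C^{j-1}$ in the slots $3,\dots,d$ that are symmetric within each block. To such a form we attach the vector
\[
u=\big(g(\pi_{j-1}z^3,\dots,\pi_{j-1}z^d)\big)_{z\in Z}\in\C^Z .
\]
Write $y=(x_j(z^2))_{z\in Z}$. Then $yu\in R_j$. The forms $g$ make up a space of dimension at least $(j-1)^{d-2}/(d-2)!$, which exceeds $\dim R_j/R_{j-1}$ if $\eps_0$ is small. So we can fix $g\neq0$ with $yu\in R_{j-1}$.

Let $\partial$ kill $F_{[j-1]}$. Then $\partial(yu)\in R_{j-1}$. Moreover $\partial u$ is the vector attached to $\partial g$, so $y\,\partial u\in R_j$. Hence $(\partial y)u\in R_j$, and Lemma \ref{lem:first} gives
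\begin{equation}\label{eq:second}
\sum_{z\in Z}v_zv'_zu_z=0\qquad\text{for all }v\in D(j+1\,|\,[j])^1,\ v'\in D(j\,|\,[j-1])^2 .
\end{equation}

\smallskip
\emph{Step 2: a trilinear identity.}
On admissible tensors, $g$ defines a non-zero multihomogeneous polynomial $\bar g$ on $(\C^{j-1})^m$ of degree $d-2\geq1$. So there is $l\in[j-1]$ such that $\bar g$ depends on the $l$-th coordinate of some block. Set
\[
S=[j+1]\setminus\{l\},\qquad E_1=D(j+1\,|\,[j]\setminus\{l\})^1,\qquad E_2=D(j\,|\,[j-1]\setminus\{l\})^2 .
\]
The spaces $E_1$ and $E_2$ contain the two spaces in \eqref{eq:second}, with codimensions at most $e_j-e_{j+1}$ and $e_{j-1}-e_j$. By \eqref{eq:level}, the bilinear form $\sum_zv_zv'_zu_z$ on $E_1\times E_2$ has rank $O(\eps r)$. Let $K_1\subset E_1$ and $K_2\subset E_2$ be its left and right kernels. Their images in $\C^A$ have codimension $O(\eps r)$.

Both $E_1$ and $E_2$ have bases with entries in $F_S$. Let $M(u)$ be the matrix of the bilinear form in these bases. If $\partial F_S=0$, then $\partial M(u)=M(\partial u)$. Suppose that $\alpha^TM(u)=0$ and $M(u)\beta=0$. Differentiating the second equation and multiplying by $\alpha^T$, we get $\alpha^TM(\partial u)\beta=0$. Hence the trilinear identity of Lemma \ref{lem:kruskal} holds for $K_1$, $K_2$ and
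\[
K_3=\{\partial u:\ \partial F_S=0,\ \partial g=0\}.
\]

We claim that the image of $K_3$ in $\C^A$ has codimension at most $3\eps r$. The form $g$ has at most $t^{d-2}\leq\eps r$ coefficients. So, for the derivations that define $K_3$, the restrictions of $\partial\xi_l$ fill a subspace of codimension at most $2\eps r$ in $\C^{A\times[m]}$. The entry $(\partial u)_a$ is a linear combination of the $m$ entries of $\partial\xi_l$ indexed by $a$. Its coefficients are the values at $\pi_{j-1}a$ of the derivatives of $\bar g$ with respect to the $l$-th coordinates. One of these derivatives is a non-zero polynomial, defined over a field of transcendence degree at most $\eps r$. As $\pi_{j-1}A$ is generic, it vanishes at no more than $\eps r$ of its points. This proves the claim.

\smallskip
\emph{Step 3: matching in $d-1$ slots.}
Apply Lemma \ref{lem:kruskal} with $\kappa=O(\eps r)$, and obtain $A'$, $b$, $K_1'$ and $K_2'$. Renumber the forms $x_i$ so that $[j-1]\setminus\{l\}$ becomes $[j-2]$. Let $p\in\{1,2\}$, and write $v_{b(a)}=c_av_a$ for $v\in K'_p$. By Lemma \ref{lem:first}, for every $v\in K_p'$ the tensor
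\[
\sum_{a\in A'}v_a\,\pi_{j-2}\big(a^{\hat p}+c_a\,b(a)^{\hat p}\big)
\]
lies in the span of the $O(\eps r)$ tensors $\pi_{j-2}z^{\hat p}$ with $z\notin A'\cup b(A')$. As $K_p'$ surjects onto $\C^{A'}$, each tensor $\pi_{j-2}(a^{\hat p}+c_ab(a)^{\hat p})$ lies in that span.

Let us say that $\mathcal P(Q,k)$ holds if, after discarding $O(\eps r)$ elements of $A'$, there are scalars $c_a$ such that the tensors
\[
\pi_k\big(a^Q+c_a\,b(a)^Q\big),\qquad a\in A',
\]
span a space of dimension $O(\eps r\,t^{|Q|+1-d})$. We have proved $\mathcal P(\hat1,j-2)$ and $\mathcal P(\hat2,j-2)$, and $j-2\geq t/2$.

\smallskip
\emph{Step 4: removing a slot.}
Let $q\in Q$ with $2\leq|Q|\leq d-1$, and let $t/2^d\leq k\leq t$. We show that $\mathcal P(Q,k)$ implies $\mathcal P(Q\setminus\{q\},\lfloor k/2\rfloor)$.

For $i\leq k$, put $y_a(i)=\pi_i(a^Q+c_ab(a)^Q)$, and let $U_i$ be the span of the $y_a(i)$. The number $h=\dim U_k$ is both $O(\eps r)$ and $O(\eps t^{|Q|})$. Each $U_i$ surjects onto $U_{i-1}$. So for some $i$ with $k/2<i\leq k$, the kernel $U'$ of $U_i\to U_{i-1}$ has dimension at most $2h/k$.

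Select at most $h$ elements $a$ for which the $y_a(i)$ span $U_i$. Consider the derivations that kill $F_{[i-1]}$ and, for the selected elements, kill $c_a$ and all the $x_i(a^p)$ and $x_i(b(a)^p)$. They preserve $U_i$ and $U_{i-1}$. The vectors $(\partial x_i(a^q))_{a\in A}$ fill a subspace of $\C^A$ of codimension at most $\eps r+(2d+1)h$. Fix one of these derivations such that $\partial x_i(a^q)\neq0$ for all but $O(\eps r)$ elements $a$, and discard the exceptions.

We have
\[
\partial y_a(i-1)=(\partial c_a)\,\pi_{i-1}b(a)^Q\in U_{i-1}.
\]
If $\partial c_a\neq0$, it follows that $\pi_{i-1}a^Q\in U_{i-1}$. This happens for at most $h$ elements $a$. Indeed, $h<N_Q(i-1)$ if $\eps_0$ is small, so any $h+1$ of the tensors $\pi_{i-1}a^Q$ are independent. We discard these elements too.

For the remaining $a$ we have $\partial c_a=0$ and $\partial y_a(i)\in U'$. Take the $i$-th coordinate in the slot $q$, and project the other slots to $\C^{i-1}$. This linear map sends $\partial y_a(i)$ to
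\[
\partial x_i(a^q)\;\pi_{i-1}a^{Q\setminus\{q\}}+c_a\,\partial x_i(b(a)^q)\;\pi_{i-1}b(a)^{Q\setminus\{q\}} .
\]
These tensors lie in the image of $U'$, and their first coefficient is non-zero. Since $\dim U'=O(h/t)$ and $i-1\geq\lfloor k/2\rfloor$, the implication is proved.

\smallskip
\emph{Step 5: conclusion.}
Every slot $p$ belongs to $\hat1$ or to $\hat2$. Applying Step 4 exactly $d-2$ times, we get $\mathcal P(\{p\},k)$ for some $k\geq t/2^d$. This means that $\pi_ka^p\in\C\,\pi_kb(a)^p+L_0$ for all remaining $a$, where $\dim L_0=O(\eps rt^{2-d})=O(\eps t)$. For small $\eps_0$ we have $\dim L_0\leq k-2$, so Lemma \ref{lem:lift} applies. We take for $L$ the sum of the $d$ subspaces that it provides.
\end{proof}

\section{Application to the identifiability of tensors}\label{sec:appl}

\subsection{Relations modulo a subspace}\label{sec:mod}
In this subsection $\nu$ is large in terms of $d$, and $(A,B)$ is a relation in $V$ such that, for some integer $\sigma\geq0$,
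\[
r=|A|\leq\frac{N(\nu)}{m\nu},\qquad |B|\leq r+\sigma .
\]
Set $\nu'=\lceil(1-3\eta)\nu\rceil$. If the slot $p$ lies in the $i$-th block, then $N_{\hat p}(\nu)=d_iN(\nu)/(\nu+d_i-1)$. As $md_i\geq2$, we get $r\leq(\frac12+o(1))N_{\hat p}(\nu)$. Since $(1-3\eta)^{d-1}\geq0.85$, it follows that
\begin{equation}\label{eq:room}
r\leq\tfrac34N_{\hat p}(j)\leq\tfrac34N(j)\qquad\text{for all }p\in[d],\ j\geq\nu'.
\end{equation}

Let $L\subset V$ be any subspace of dimension $\lambda\leq\eta\nu$. We divide the elements of $Z$ with non-zero image in $(V/L)^{\otimes d}$ into \emph{$L$-classes}, by putting together those with proportional images. A class is \emph{essential} if the sum of its images is not zero. Let $k(L)$ be the number of essential classes.

Choose $\pi:V\to\C^{\nu'}$ generic, over a field of definition of all the data, among the maps that kill $L$. The space $L$ is defined over a field of transcendence degree at most $\lambda\nu$. So Lemma \ref{lem:regen} gives $A_0\subset A$ such that
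\[
\pi A_0\text{ is generic},\qquad|A\setminus A_0|=O(\lambda).
\]
In particular the elements of $A_0$ belong to distinct classes. The images under $\pi$ of the sums of the essential classes form a relation $(A_L,B_L)$ in $\C^{\nu'}$, where $A_L$ comes from the classes that meet $A_0$. An inessential class that meets $A_0$ also meets $Z\setminus A_0$. Thus $|B_L|+|A_0|-|A_L|\leq|Z\setminus A_0|$, and we obtain
\begin{equation}\label{eq:balance}
|A_L|+|B_L|=k(L),\qquad|B_L|\leq|A_L|+\sigma+O(\lambda).
\end{equation}

\begin{lemma}\label{lem:shrink}
There are $c_1,C_1>0$, depending only on $d$, with the following property. If $\lambda\leq\eta\nu$ and
\[
C_1(\lambda+\sigma+1)\leq k(L)\leq c_1\nu^{d-1},
\]
then there is $L'\supset L$ with $k(L')\leq\frac34k(L)$ and $\dim L'\leq\lambda+O(k(L)^{1/(d-1)})$.
\end{lemma}
\begin{proof}
Fix $\eps=\eps(d)\leq\eps_0$ so small that, in Proposition \ref{prop:match}, $A'$ contains three quarters of $A$ and the subspace has dimension at most $t$. We apply the proposition to $(A_L,B_L)$, with $r'=|A_L|$ and $t=\lceil2d\,(r')^{1/(d-1)}\rceil$.

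If $C_1$ is large, then \eqref{eq:balance} gives $r'\geq k(L)/3$ and $|B_L|\leq(1+\eps)r'$. Hypothesis (ii) holds by the choice of $t$, and (iii) holds because $r'\geq C_1/3$ is large. If $c_1$ is small, then so is $t/\nu'$, and (i) follows from Lemma \ref{lem:f} (i).

Now apply Lemma \ref{lem:lift} to the generic map $V/L\to\C^{\nu'}$. We get $L'\supset L$ with $\dim L'\leq\lambda+3t$, and at least $3r'/4\geq k(L)/4$ disjoint pairs of essential $L$-classes. In each pair, modulo $L'$, the first sum is a multiple of the second. Every essential $L'$-class contains an essential $L$-class, so $k(L')\leq\frac34k(L)$.
\end{proof}

We can now prove the result from which the uniqueness theorems follow.

\begin{thm}\label{thm:rel}
There are $c,C>0$, depending only on $d$, with the following property. Let $\nu\geq C$, and let $(A,B)$ be a reduced relation in $\C^\nu$ with $|A|=r$ and $|B|\leq r+\sigma$, where $\sigma$ is an integer with $0\leq\sigma\leq c\nu^{d-2}$. Assume that either
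\begin{enumerate}[(a)]
\item $r\leq c\nu^{d-1}$; or
\item the elements of $B$ are admissible and $r\leq N(\nu)/(m\nu+C)$.
\end{enumerate}
Then $r\leq C\sigma$.
\end{thm}
\begin{proof}
We choose $c$ small in terms of $d$, and then $C$ large in terms of $d$ and $c$. The constants implied by $O(\cdot)$ do not depend on these choices. In both cases $r\leq N(\nu)/(m\nu)\leq\nu^{d-1}$, so the constructions above apply. We may assume $\sigma\leq r$. Put $\rho=\min\{r,c\nu^{d-1}\}$.

First, we claim that there is $L_0\subset V$ with
\begin{equation}\label{eq:start}
k(L_0)=O(\rho),\qquad\dim L_0=O(\rho^{1/(d-1)}).
\end{equation}
In case (a), take $L_0=0$. Otherwise (b) holds and $r>c\nu^{d-1}\geq\sigma\nu$. Let $j=\nu-\lceil3m/c\rceil$ and $w=m(j-1)+1$. As $d\geq3$, there is $C'=C'(d,c)$ such that
\[
\frac{N(j)}w-w\geq\Big(1-\frac{C'}{\nu}\Big)\frac{N(\nu)}{m\nu},
\]
and the right-hand side is at least $r$ if $C$ is large. Lemma \ref{lem:f} (ii) then gives $mr-f_{j+1}\leq cr$. We apply Proposition \ref{prop:match} with $\eps=c$ and $t=j+1$. Its other hypotheses follow from \eqref{eq:room} and $r>c\nu^{d-1}$, since $\nu$ is large. We get $A'$, $b$, and a subspace $L_0$ of dimension $O(c\nu)$.

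If $a\in A'\cap A_0$, then $a$ and $b(a)$ are in the same $L_0$-class. Hence $|B_{L_0}|=O(cr+c\nu)=O(c\nu^{d-1})$. We apply Lemma \ref{lem:count} to $(A_{L_0},B_{L_0})$, with $Q=[d]$. As $|A_{L_0}|\leq\nu^{d-1}$, it gives $|A_{L_0}|=O(|B_{L_0}|)$. This proves \eqref{eq:start}.

Next, starting from $L_0$, we apply Lemma \ref{lem:shrink} as long as possible. The numbers $k(L)$ decrease geometrically, so the dimensions remain $O(\rho^{1/(d-1)})$. For small $c$, the conditions $\lambda\leq\eta\nu$ and $k(L)\leq c_1\nu^{d-1}$ therefore hold throughout. We end with a subspace $L$ of dimension $\lambda$ such that
\begin{equation}\label{eq:end}
\lambda=O(\rho^{1/(d-1)}),\qquad k(L)=O(\mu),\qquad\text{where }\mu=\lambda+\sigma+1 .
\end{equation}

Take $\pi$ and $A_0$ for this $L$. At most $k(L)$ elements of $A_0$ are alone in their class, and $|Z\setminus A_0|\leq|A_0|+O(\mu)$. So only $O(\mu)$ of the classes that meet $A_0$ have more than two elements. Hence all but $O(\mu)$ elements of $Z$ belong to classes of the form $\{a,a'\}$ with $a\in A_0$.

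The relation is reduced. Thus for each such class there is a slot $p$ in which $a^p$ and $(a')^p$ are linearly independent. Fix a slot $p$ that works for at least a fraction $1/d$ of these classes. For each class $\{a,a'\}$, write $\pi (a')^{\hat p}=\gamma_a\pi a^{\hat p}$, and put $w_a=a^p+\gamma_a(a')^p\in V$. The number $r''$ of non-zero vectors $w_a$ is at least $r/d-O(\mu)$. Choose $\varphi\in V^*$ that vanishes at none of them. Apply $\varphi$ to the slot $p$ of the relation, and $\pi$ to the other slots. We find that
\[
\sum_a\varphi(w_a)\,\pi a^{\hat p}
\]
is a sum of $O(\mu)$ simple tensors. By \eqref{eq:room} and Lemma \ref{lem:count},
\[
\min\{r'',(\nu')^{d-2}\}=O(\mu).
\]
Now $\mu=O(c^{1/(d-1)}\nu+c\nu^{d-2}+1)$. So, for $c$ small and $\nu$ large, the minimum must be $r''$. By \eqref{eq:end} we get $r=O(r^{1/(d-1)}+\sigma+1)$, and therefore $r=O(\sigma+1)$.

If $\sigma\geq1$ we are done. If $\sigma=0$, then $r=O(1)$, so $r\leq\nu$ and the factors of $A$ are independent in each slot. By Theorem \ref{thm:kruskal}, the elements of $B$ are the opposites of those of $A$. As the relation is reduced, $r=0$.
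\end{proof}

\subsection{The main theorems}
From now on $V=\C^{n+1}$ and $N=\dim S(V)$, so that $\dim X=mn$. Given $A=([T_1],\dots,[T_r])\in X^r$, we write
\[
\langle A\rangle^\circ=\{\lambda_1T_1+\dots+\lambda_rT_r:\ \lambda_i\neq0\text{ for all }i\}.
\]
A decomposition is \emph{admissible} if its summands are. For $m=1$ these are the Waring decompositions, and for $m=d$ every decomposition is admissible. A general tensor of $S(V)$ needs at least $N/(mn+1)$ admissible summands.

\begin{thm}\label{thm:main}
For every $d\geq3$ there is a constant $C_d$ with the following property. If
\[
r\leq\frac{N}{mn+C_d},
\]
then every $A$ in a dense open subset of $X^r$ is totally identifiable. That is, for every $T\in\langle A\rangle^\circ$, the expression $T=\sum\lambda_iT_i$ is the only admissible decomposition of $T$ with at most $r$ summands.
\end{thm}

\begin{thm}\label{thm:comon}
For every $d\geq3$ there is $c_d>0$ with the following property. Let $r\leq c_dn^{d-1}$. Then, for every $A$ in a dense open subset of $X^r$ and every $T\in\langle A\rangle^\circ$, the expression $T=\sum\lambda_iT_i$ is the only decomposition of $T$ into at most $r$ simple tensors of $V^{\otimes d}$. In particular, a general symmetric tensor of symmetric rank $r\leq c_dn^{d-1}$ has tensor rank $r$, and its tensor rank decomposition is unique.
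\end{thm}

\begin{thm}\label{thm:stable}
The constants and the open sets can be chosen so that the following also holds, for $0\leq\sigma\leq c_dn^{d-2}$. In Theorem \ref{thm:main}, every admissible decomposition of $T$ with at most $r+\sigma$ summands uses all but $C_d\,\sigma$ of the points of $A$. In Theorem \ref{thm:comon}, the same is true of every decomposition of $T$ into at most $r+\sigma$ simple tensors.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:comon} and \ref{thm:stable}]
Take $c$ and $C$ from Theorem \ref{thm:rel}. Choose $C_d\geq C+d$ and $c_d\leq c$ such that the ranges of $r$ contain no positive integer when $n+1<C$. For given $n$ and $r$, the set of $A\in X^r$ for which one of the conclusions fails is constructible and defined over $\Q$. So it is enough to treat a generic $A$.

Let $T=\sum\lambda_iT_i=\sum_{j=1}^sT'_j$ with $s\leq r+\sigma$. In the identity $\sum\lambda_iT_i-\sum T'_j=0$, collect the proportional terms into groups and delete the groups with sum zero. We get a reduced relation $(\tilde A,\tilde B)$, where $\tilde A$ comes from the groups that contain some $T_i$. A deleted group that contains some $T_i$ also contains some $T_j'$. Hence
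\[
|\tilde B|\leq s-(r-|\tilde A|)\leq|\tilde A|+\sigma .
\]
Theorem \ref{thm:rel} gives $|\tilde A|\leq C\sigma$. Every point of $A$ that the second decomposition does not use appears in $\tilde A$, so Theorem \ref{thm:stable} follows.

If $\sigma=0$, then $\tilde A$ is empty. Each of the $r$ groups of the $T_i$ has sum zero and contains some $T_j'$. Thus $s=r$ and, after reordering, $T'_i=\lambda_iT_i$.
\end{proof}

We can also say something about special sets $A$. Outside a locus of large codimension, a failure of identifiability involves only a few summands.

\begin{coro}\label{cor:codim}
For $d\geq3$ and $0<\alpha<1$ there is $c'>0$ with the following property. Let $n$ be large, $r\leq\alpha N/(mn)$ and $k\geq1$. Consider the set of $A\in X^r$ for which some $T\in\langle A\rangle^\circ$ has an admissible decomposition with at most $r$ summands that omits at least $k$ points of $A$. This set has codimension at least $c'\,n\min\{k,n^{d-2}\}$.
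\end{coro}
\begin{proof}
Let $A$ be generic, over $\overline\Q$, in a component of codimension $\Delta$ of the closure of this set. Fix $\beta=\beta(d,\alpha)>0$ so small that $r$ is in the range of Theorem \ref{thm:main} for the space $\C^j$, where $j=n+1-\lceil\beta n\rceil$. Take a projection $\pi:V\to\C^j$ that is generic over both decompositions. By Lemma \ref{lem:regen}, $\pi A_0$ is generic for a subset $A_0$ with $u=|A\setminus A_0|\leq m\Delta/(\beta n)$.

Move the $u$ other summands to the second decomposition. We obtain a tensor of $\langle\pi A_0\rangle^\circ$ with a decomposition of length at most $|A_0|+2u$, which omits at least $k-2u$ points of $\pi A_0$. Theorem \ref{thm:stable} was proved for generic families. So either $2u>c_d(j-1)^{d-2}$, or $k-2u\leq2C_du$. Both cases give the required bound on $\Delta$.
\end{proof}

\subsection{Sharpness and examples}
We finish with two constructions for symmetric tensors. Here $m=1$ and $N=\binom{n+d}d$, and $a^d$ denotes the $d$-th power of a vector $a$. The first construction shows that total identifiability fails at a distance of order $n^{d-2}$ below the generic rank.

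\begin{thm}\label{thm:sharp}
Let $d\geq4$ and let $n$ be large in terms of $d$. If $r\geq N/(n+2-2^{1-d})$, then a general set of $r$ points of $\Pj^n$ is not totally identifiable.
\end{thm}
\begin{proof}
Take affine coordinates $y_1,\dots,y_n$. Consider the $2^{d+1}$ points with $y_i=\pm1$ for $i\leq d+1$ and $y_i=0$ for $i>d+1$. Let $A_*$ and $B_*$ be the subsets on which $y_1\cdots y_{d+1}$ equals $1$ and $-1$ respectively. A monomial of degree at most $d$ misses one of $y_1,\dots,y_{d+1}$, and therefore
\begin{equation}\label{eq:cube}
\sum_{a\in A_*}a^d=\sum_{b\in B_*}b^d .
\end{equation}
Let $U$ be spanned by the $a^d$, $a\in A_*$, and by the tangent spaces $b^{d-1}V$, $b\in B_*$. We claim that $U$ has dimension $w=2^d(n+2)-1$.

Dually, consider the map that sends a polynomial of degree at most $d$ to its values on $A_*$ and its $1$-jets on $B_*$. We must show that its cokernel has dimension $1$. The group of even sign changes of $y_1,\dots,y_{d+1}$ acts simply transitively on $A_*$ and on $B_*$. So each isotypic component of the target has dimension $n+2$, and it is identified with the value at one point $a\in A_*$ together with the $1$-jet at one point $b\in B_*$. Each character is that of a squarefree monomial $y^S$, with $S\subset[d+1]$ and $|S|\leq\lfloor(d+1)/2\rfloor\leq d-2$. The polynomials
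\[
y^S,\qquad y^S(y_i^2-1)\quad(i\leq d+1),\qquad y^Sy_i\quad(i>d+1)
\]
have this character and give all the $1$-jets at $b$. All but the first vanish at $a$ and at $b$. If $S\neq\emptyset$, then $y^S+y^{[d+1]\setminus S}$ also has this character and has degree at most $d$. It vanishes at $b$ and not at $a$. So the map is onto for every non-trivial character, and its cokernel has dimension at most $1$. By \eqref{eq:cube} the dimension is exactly $1$.

By Lemma \ref{lem:BC}, $q=\lceil N/w\rceil+w$ general $\mathrm{GL}(V)$-translates of $U$ span $S^dV$. Add the corresponding translates of \eqref{eq:cube}. With $r_0=2^dq$, we obtain a zero of the map
\[
(a_i,\lambda_i,b_i)_{i\leq r_0}\longmapsto\sum\lambda_ia_i^d-\sum b_i^d
\]
at which the $2r_0$ points are distinct and all $\lambda_i=1$. At this zero, the differential with respect to the $\lambda_i$ and the $b_i$ alone is surjective. By the implicit function theorem, every nearby choice of the $a_i$ extends to a nearby zero. So the sets of $r_0$ points that are not totally identifiable include a Euclidean open set. As they form a constructible set, they include a dense Zariski open set.

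The same holds for $r>r_0$, by adding the same general summands to both sides. Finally $r_0=N/(n+2-2^{-d})+O(n)$. For $d\geq4$ and $n$ large, this is smaller than $N/(n+2-2^{1-d})$.
\end{proof}

The second construction shows that the bound on $\sigma$ in Theorem \ref{thm:stable} has the correct order. It also explains why the subspace $L$ appears in Proposition \ref{prop:match}.

\begin{exa}
Let $T=\sum_{i=1}^ra_i^d$, and let $v\in V$ be general. Then
\[
T=\sum_{i=1}^r(a_i+v)^d+v\,G,\qquad G\in S^{d-1}V .
\]
The form $G$ is a sum of $O(n^{d-2})$ powers $\ell^{d-1}$. This is clear for $d=3$. For $d\geq4$ it holds for a general form, by Lemma \ref{lem:BC} and Terracini's lemma, and every form is a sum of two general ones. Each $v\ell^{d-1}$ is a combination of the $d$-th powers of $d+1$ general points of a line through $[v]$ and $[\ell]$. Hence $T$ has a decomposition with $r+O(n^{d-2})$ summands that uses none of the points $[a_i]$, however large $r$ is. Its first $r$ summands agree with the original ones modulo $L=\C v$.
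\end{exa}

\begin{thebibliography}{99}

\bibitem{AH} J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem{AGHKT} A.~Anandkumar, R.~Ge, D.~Hsu, S.~M. Kakade, and M.~Telgarsky, \emph{Tensor decompositions for learning latent variable models}, J. Mach. Learn. Res. \textbf{15} (2014), 2773--2832.

\bibitem{AC} E.~Angelini and L.~Chiantini, \emph{On the identifiability of ternary forms}, arXiv:1901.01796.

\bibitem{ACV} E.~Angelini, L.~Chiantini, and N.~Vannieuwenhoven, \emph{Identifiability beyond Kruskal's bound for symmetric tensors of degree $4$}, Rend. Lincei Mat. Appl. \textbf{29} (2018), 465--485.

\bibitem{Ba} E.~Ballico, \emph{An effective criterion for the additive decompositions of forms}, arXiv:1811.01556.

\bibitem{CMM} A.~Casarotti, A.~Massarenti, and M.~Mella, \emph{On Comon's and Strassen's conjectures}, arXiv:1810.09338.

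\bibitem{Ch} L.~Chiantini, \emph{On the study of decompositions of forms in four variables}, arXiv:2208.08194.

\bibitem{COVa} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, \emph{On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4021--4042.

\bibitem{COVb} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, \emph{Effective criteria for specific identifiability of tensors and forms}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 656--681.

\bibitem{CGLM} P.~Comon, G.~Golub, L.-H. Lim, and B.~Mourrain, \emph{Symmetric tensors and symmetric tensor rank}, SIAM J. Matrix Anal. Appl. \textbf{30} (2008), 1254--1279.

\bibitem{Fr} S.~Friedland, \emph{Remarks on the symmetric rank of symmetric tensors}, SIAM J. Matrix Anal. Appl. \textbf{37} (2016), 320--337.

\bibitem{KMW} P.~K. Kothari, A.~Moitra, and A.~S. Wein, \emph{Overcomplete tensor decomposition via Koszul--Young flattenings}, arXiv:2411.14344.

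\bibitem{Kr} J.~B. Kruskal, \emph{Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics}, Linear Algebra Appl. \textbf{18} (1977), 95--138.

\bibitem{Li} J.~Li, \emph{Generic equality of symmetric and partially symmetric ranks for third-order complex symmetric tensors}, arXiv:2612.30925.

\bibitem{Lo} B.~Lovitz, \emph{A $27\times27\times27$ counterexample to Comon's conjecture}, arXiv:2609.28292.

\bibitem{LP} B.~Lovitz and F.~Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma \textbf{11} (2023), e27.

\bibitem{MM} A.~Massarenti and M.~Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, Duke Math. J. \textbf{173} (2024).

\bibitem{MMS} A.~Massarenti, M.~Mella, and G.~Staglian\`o, \emph{Effective identifiability criteria for tensors and polynomials}, J. Symbolic Comput. \textbf{87} (2018), 227--237.

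\bibitem{MZ} D.~Mirandola and G.~Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory \textbf{61} (2015), 4928--4937.

\bibitem{BC} A.~Taveira Blomenhofer and A.~Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\end{thebibliography}

\end{document}
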